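\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbf R}
\newcommand{\E}{\mathsf E}
\renewcommand{\P}{\mathsf P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\epsilon}
\newcommand{\rf}{\par\noindent\hangindent 12pt}

\begin{document}

\centerline{\bf MAXIMA OF SUMS OVER CONVEX SETS}
\centerline{\bf IN A POISSON RANDOM FIELD}

\vskip 0.4in
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\bf Abstract}

\smallskip
A marked Poisson random field of rate $\lambda$ in $\R^d$ is scanned with all convex sets, so that the shape of the scanning set is not fixed in advance. We study the largest sum over sets of a given volume and the largest likelihood ratio over sets of all volumes. The freedom of shape adds a term of order $\lambda^{(d-1)/(d+1)}$ to the logarithm of the tail probability, and this term is proportional to a maximal affine surface area. When the domain has room for ellipsoids, the sets that cause an exceedance are nearly ellipsoids. The tail probability then depends on the domain only through the invariant measure of the ellipsoids it contains. Gumbel limit laws follow for both statistics, and for the volume of the largest convex set that avoids $N$ random points.

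\bigskip\noindent
AMS {\it subject classifications}. Primary 60F10; secondary 60D05, 60G55, 60G70.

\medskip\noindent
{\it Key words and phrases}. Affine surface area, convex holes, large deviations, marked Poisson process, Poisson clumping, scan statistics.

\newpage
{\bf 1. Introduction}. A scan statistic is the largest sum of a random field over a family of scanning sets, and its tail probability decides whether an apparent cluster is significant. For Poisson fields in dimension $d>1$, rectangular scanning sets were treated by Naus (1965), Loader (1991) and Alm (1997). Chan (2009) found exact tail asymptotics for marked Poisson fields and the translates of one set of general shape. Limit laws for rectangles of variable size are in Jiang (2002) and Sharpnack and Arias-Castro (2016). In all these results the family of scanning sets has finitely many parameters.

The shape of a cluster is seldom known. Larger families are therefore used in practice, with critical values obtained by simulation; see Tango and Takahashi (2005). For infinite-dimensional families such as the convex sets, the theory consists of first order detection thresholds, as in Arias-Castro, Donoho and Huo (2005), and of entropy bounds that leave constants undetermined, as in Stute (1977), Samorodnitsky (1991) and Kur, Dagan and Rakhlin (2019). We know of no extreme value law for such a scan statistic. The situation for empty regions is similar. Janson (1987) obtained the limit law of the largest empty region of a given shape. For the largest empty convex set in the plane, Arizmendi and Salazar (2016) gave bounds that differ by a factor of four.

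Here we find the limit law of the scan statistic over all convex sets, in every dimension $d\ge2$. A special case is the volume $V_N$ of the largest convex set that avoids $N$ uniform points in a convex domain of unit volume. We show that $NV_N-z_N$ has a Gumbel limit, where
$$z_N=d\log N+[\kappa'+o(1)](\log N)^{(d-1)/(d+1)}$$
and $\kappa'>0$ depends only on $d$. The second term is governed by a constant defined in the manner of Pickands (1969). We do not have a closed form for this constant, and we do not expand the centering beyond the second term.

Section 2 defines the constant. Theorem 1 in Section 3 gives two terms of the logarithm of the tail probability and the shape of the extremal sets. Theorem 2 in Section 4 gives the exact dependence on the domain, and is proved in the Appendix. The limit laws are in Section 5. The change of measure in Lemma 2 and the bound for two scanning sets in Lemma A.2 follow Chan (2009), and Lemma A.3 is a form of the clumping identity of Aldous (1989). Approximating a convex surface by paraboloids is a familiar route to affine surface area; see Gruber (1993). The same functional governs random convex chains in the plane, as in B\'ar\'any (1999), Ambrus and B\'ar\'any (2009) and Bates and Sen (2026).

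\bigskip
{\bf 2. Definitions, notation and a local constant}. Let $d\ge2$, $n=d-1$ and $a=n/(n+2)$. Lebesgue measure in $\R^d$ or $\R^n$ is written $|\cdot|$. A {\it body} is a compact convex set with nonempty interior. Bodies carry the Hausdorff metric, and $\cC(K,\delta)$ is the family of bodies within distance $\delta$ of $K$. The domain $D$ is a fixed body. The letters $C$ and $\gamma$ denote positive constants that may change from line to line. Probability measures are completed, so that the suprema below are measurable.

Let $\{t_i\}$ be a Poisson process of rate $\lambda$ on $\R^d$, with independent marks $X_i$ of distribution $F$, and let $S(A)=\sum_{t_i\in A}X_i$. Assume that $\P\{X_1\neq0\}>0$ and that $M(\theta)=\E e^{\theta X_1}$ is finite for all real $\theta$. Fix $\theta>0$ and put
$$c=M'(\theta),\qquad m=M(\theta)-1,\qquad I=\theta c-m>0,\qquad w_i=e^{\theta X_i}.$$
If $\P\{X_1>0\}>0$, every $c>\E X_1$ arises in this way. The likelihood ratio for a cluster on $A$ is
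$$L(A)=e^{-\lambda m|A|}\prod_{t_i\in A}w_i. \leqno(2.1)$$
We also allow the {\it void case}, in which $w_i=0$, $m=-1$ and $I=1$. Then $L(A)=e^{\lambda|A|}$ if $A$ contains no point, and $L(A)=0$ otherwise.

Consider a scanning volume $b$ and a threshold $J$ such that
$$v:=\lambda b\to\infty,\qquad J=vI+O(v^a),\qquad\mbox{with $J=v$ in the void case}. \leqno(2.2)$$
Call a body $B$ {\it high} if $L(B)\ge e^J$. For $|B|=b$ this means that $S(B)\ge u$, where $u=(J+mv)/\theta=cv+O(v^a)$. In the void case it means that $B$ contains no point. We study
$$\begin{aligned}
p_\lambda&=\P\{\mbox{some body $B\subset D$ with $|B|=b$ is high}\},\\
p^*_\lambda&=\P\{\mbox{some body $B\subset D$ is high}\}.
\end{aligned}$$

The affine surface area $\Omega(K)$ of a body $K$ is the integral over $\partial K$ of the generalized Gauss curvature raised to the power $1/(d+1)$. Where $\partial K$ is the graph of a convex function $g$, the integrand is $\Phi(\nabla^2g)\,dx$. Here $\Phi(H)=(\det H)^{1/(n+2)}$, and $\nabla^2g$ is the Alexandrov Hessian. The functional $\Omega$ is upper semicontinuous and invariant under volume preserving affine maps. If $\omega_d$ is the volume of the unit ball, then
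$$\Omega(K)\le\Omega_*|K|^a,\qquad\Omega_*=d\,\omega_d^{2/(d+1)}, \leqno(2.3)$$
with equality exactly for ellipsoids. See Lutwak (1991), Hug (1996) and Schneider (2014), Section 10.5.

For a family $\cA$ of subsets of a bounded set, let $\cA|R=\{A\cap R:A\in\cA\}$ and
$$\psi_\lambda(\cA)=\log\E\sup_{A\in\cA}L(A).$$
We have $\E L(A)=1$, and $L$ is multiplicative and independent over disjoint sets. This gives the first three of the following properties.

\smallskip
(P1) $\psi_\lambda(\cA)$ is nonnegative and increasing in $\cA$, and $e^{\psi_\lambda}$ is subadditive over unions of families. Integrating out the points outside $R$ gives $\psi_\lambda(\cA|R)\le\psi_\lambda(\cA)$.

(P2) If the members of $\cA$ coincide outside $R_1\cup\dots\cup R_k$, then $\psi_\lambda(\cA)\le\sum_j\psi_\lambda(\cA|R_j)$. Equality holds if the $R_j$ are disjoint and the traces on them can be chosen independently of one another.

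(P3) If a map multiplies all volumes by $t$, the image of $\cA$ has $\psi_\lambda$ equal to $\psi_{t\lambda}(\cA)$. We use affine maps and the shears $(x,z)\mapsto(x,z+g(x))$.

(P4) Let $\cA$ consist of convex subsets of an ellipsoid or box $\xi$, and let $V=\lambda|\xi|$. Then $\cA$ splits into at most $\exp(CV^a)$ subfamilies, in each of which the members coincide outside a set $R$ with $\lambda|R|\le CV^a$.

\smallskip
For $V\le1$, (P4) is trivial. For $V>1$, map $\xi$ into a ball and use Bronshtein's (1976) theorem with $\eps=V^{a-1}$. That theorem says that the convex subsets of a ball have an $\eps$-net of size $\exp(C\eps^{-n/2})$.

Now let $w'$ and $w''$ be nonnegative integrable functions of the mark, let $\beta$ be real, and put
$$Y(B)=e^{\lambda\beta|B|}\prod_{t_i\in B}w'(X_i)\prod_{t_i\in\xi\setminus B}w''(X_i).$$
In each subfamily, bound the factors coming from $R$ by $\max(w',w'')$. This gives
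$$\E\sup_{B\in\cA}Y(B)\le e^{CV^a}\sup_{B\in\cA}\E Y(B),\qquad\mbox{and in particular}\quad\psi_\lambda(\cA)\le CV^a. \leqno(2.4)$$

If $\cF$ is a uniformly bounded family of functions on $\Sigma\subset\R^n$, write $\psi_\lambda(\cF;\Sigma)$ for $\psi_\lambda$ of the sets $\{(x,z):x\in\Sigma,\ f(x)\le z\le z_0\}$, $f\in\cF$. The choice of the upper bound $z_0$ is immaterial. Let $Q=(0,1)^n$. Let $\cH$ be the family of functions $h$ with compact support in $Q$ such that $\|x\|^2/2+h(x)$ is convex. These functions are uniformly bounded. Define
$$\phi(t)=\psi_t(\cH;Q),\qquad\kappa=\sup_{t>0}t^{-a}\phi(t). \leqno(2.5)$$
By (P3) and (2.4), $\kappa<\infty$. Two distinct members of $\cH$ already give $\phi(t)>0$, so $\kappa>0$. The constant $\kappa$ depends only on $d$ and the law of $w_1$.

A {\it cell} of a positive definite matrix $H$ is a set $\Gamma=x_0+\rho H^{-1/2}Q$ with $\rho>0$. Let $\cH_\Gamma$ consist of the functions $\rho^2h(\rho^{-1}H^{1/2}(x-x_0))$, $h\in\cH$. These are exactly the continuous functions with compact support in $\Gamma$ whose distributional Hessian is at least $-H$. By (P3),
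$$\psi_\lambda(\cH_\Gamma;\Gamma)=\phi(t),\qquad\mbox{where }t=\lambda\rho^2|\Gamma|\mbox{ and }t^a=\lambda^a|\Gamma|\Phi(H). \leqno(2.6)$$

\bigskip
{\bf 3. The tail probability and affine surface area}. Lemma 1 bounds the contribution of the scanning sets near one body. Lemma 2 turns this bound into a tail probability and shows that it is attained.

\medskip
{\sc Lemma 1}. {\it For every body $K$ and $\eta>0$ there is $\delta>0$ such that $\psi_\lambda(\cC(K,\delta))\le[\kappa\Omega(K)+\eta]\lambda^a$ for all $\lambda>0$.}

\medskip
{\sc Proof}. We first work with graphs. Let $g$ be convex on an open convex set $U\subset\R^n$, and let $\cF_\delta$ be the family of convex functions on $U$ within $\delta$ of $g$. For compact $\Sigma\subset U$ put
$$\nu(\Sigma)=\lim_{\delta\to0}\ \sup_\lambda\ \lambda^{-a}\psi_\lambda(\cF_\delta;\Sigma).$$
By (P1) and (P2), $\nu$ is increasing and finitely subadditive. We claim that
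$$\nu(\Sigma)\le\kappa\int_\Sigma\Phi(\nabla^2g)\,dx. \leqno(3.1)$$

By Alexandrov's theorem, at almost every $x_0$ the function $g$ has a second order Taylor polynomial $T$, with Hessian $H$ say. Let $Q_r=x_r+r[0,1]^n$ be cubes containing $x_0$. Fix $\eps>0$ and cover $[0,1]^n$ by finitely many cells $\Gamma_j$ of $H+\eps\,\Id$, of total volume at most $1+\eps$. Choose smooth functions $0\le\chi_j\le1$ with compact support in $\Gamma_j$, such that the sets $\{\chi_j=1\}$ cover $[0,1]^n$.

For $f\in\cF_{r^3}$ let $h(x)=r^{-2}(f-T)(x_r+rx)$. Then $\nabla^2h\ge-H$ as distributions. As $r\to0$, $h\to0$ locally uniformly, and uniformly in $f$. By convexity the same is true of $\nabla h$. Hence, for small $r$,
$$\nabla^2(\chi_jh)=\chi_j\nabla^2h+\nabla\chi_j\otimes\nabla h+\nabla h\otimes\nabla\chi_j+h\nabla^2\chi_j\ge-H-\eps\,\Id.$$
So $h$ agrees on $\{\chi_j=1\}$ with a member of $\cH_{\Gamma_j}$. By (P1)--(P3), (2.5) and (2.6),
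$$\psi_\lambda(\cF_{r^3};Q_r)\le\kappa(1+\eps)\Phi(H+\eps\,\Id)(\lambda r^{n+2})^a.$$
Since $(n+2)a=n$ and $\eps$ is arbitrary,
$$\limsup_{r\to0}r^{-n}\nu(Q_r)\le\kappa\Phi(H). \leqno(3.2)$$

Next consider any small closed cube $Q_r$ of side $r$. Subtract from $g$ a supporting affine function at the center, and let $s$ be the maximum of the resulting function on $Q_r$. By (2.4), $\nu(Q_r)\le C(r^ns)^a$. Let $Q'_r$ be the concentric closed ball of radius $r\sqrt n$. A supporting plane at the point of maximum shows that $g\ge s$ on a fixed fraction of $\partial Q'_r$. The radial derivative of $g$ there is at least $s/(r\sqrt n)$, and it is nonnegative on the rest of $\partial Q'_r$. The measure $\Delta g$ therefore satisfies $r^{n-2}s\le C\Delta g(Q'_r)$, and so
$$[r^{-n}\nu(Q_r)]^{1/a}\le Cr^{-n}\Delta g(Q'_r). \leqno(3.3)$$

Take a grid of side $r$. Let $y_r$ equal $r^{-n}\nu(Q_r)$ on each grid cube $Q_r$ that meets $\Sigma$, and zero elsewhere. Then $\nu(\Sigma)\le\int y_r$. By (3.3) the functions $y_r$ are bounded in $L^{1/a}$, and hence uniformly integrable. Fatou's lemma and (3.2) now give (3.1).

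Finally, divide $\partial K$ into finitely many small compact pieces whose overlaps have surface measure zero. In suitable coordinates each piece is the graph of a convex function over a compact set $\Sigma_j$. Enlarge each $\Sigma_j$ slightly. Thin bands around the enlarged graphs then cover a neighborhood of $\partial K$. For small $\delta$, the members of $\cC(K,\delta)$ coincide outside these bands. Inside each band they are bounded by convex functions uniformly close to that of $K$. The lemma follows from (P2) and (3.1). $\Box$

\medskip
{\sc Lemma 2}. {\it Let $b$ be fixed and assume {\rm(2.2)}.

{\rm(i)} If $\cA$ is a compact family of bodies, then
$$\P\{\mbox{some $B\in\cA$ is high}\}\le\exp\{-J+[\kappa\max_{\cA}\Omega+o(1)]\lambda^a\}.$$

{\rm(ii)} If $K$ is a smooth body with positive curvature and $|K|=b$, then for every $\delta>0$,
$$\P\{\mbox{some $B\in\cC(K,\delta)$ with $|B|=b$ is high}\}\ge\exp\{-J+[\kappa\Omega(K)-o(1)]\lambda^a\}.$$}

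{\sc Proof}. By Markov's inequality the probability in (i) is at most $e^{-J+\psi_\lambda(\cA)}$. Cover $\cA$ by finitely many of the neighborhoods in Lemma 1 and use (P1).

For (ii), fix $\eta>0$ and choose $t$ with $\phi(t)\ge(\kappa-\eta)t^a$. Choose finitely many disjoint closed pieces of $\partial K$ that do not cover all of it, with the following properties. The $j$th piece is the graph of a smooth function $g_j$ over a Jordan measurable set $\Sigma_j$, we have $\nabla^2g_j\ge H_j>0$ on $\Sigma_j$, and
$$\sum_j|\Sigma_j|\Phi(H_j)\ge\Omega(K)-\eta.$$
Pack $\Sigma_j$ with disjoint cells of $H_j$ for which $\lambda\rho^2|\Gamma|=t$. By (2.6), the total number of cells is
$$k_\lambda\sim(\lambda/t)^a\sum_j|\Sigma_j|\Phi(H_j).$$

In each cell $\Gamma$ add to $g_j$ an arbitrary member of $\cH_\Gamma$. Convexity is a local property, so the result is a body. It coincides with $K$ outside a fixed set $R$ with $|R|=O(\lambda^{a-1})$. Restore its volume to $b$ by adding a multiple of a fixed smooth bump on an unused part of $\partial K$. The multiple is $O(\lambda^{a-1})$, so convexity is preserved. For large $\lambda$ this defines a family $\cA\subset\cC(K,\delta)$ of bodies of volume $b$. By (P2),
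$$\psi_\lambda(\cA|R)=k_\lambda\phi(t)\ge[(\kappa-\eta)(\Omega(K)-\eta)-o(1)]\lambda^a. \leqno(3.4)$$

Condition on the marked points in $R$. Let $L_R=\sup_{B\in\cA}L(B\cap R)$, and choose $B\in\cA$ with $L(B\cap R)\ge L_R/2$. In the void case, the conditional probability that $B$ is high equals $e^{-J}L(B\cap R)$, and (ii) follows from (3.4).

In the remaining case let $G=\{\sum_{t_i\in R}|X_i|\le C_1\lambda^a\}$. If the constant $C_1$ is large, then
$$\E[L_R{\bf1}_{G^c}]\le e^{-C_1\lambda^a}\,\E\exp\Big\{(\theta+1)\sum_{t_i\in R}|X_i|+\lambda|m||R|\Big\}\le\tfrac12\le\tfrac12\,\E L_R. \leqno(3.5)$$
Put $s=\lambda|B\setminus R|$ and $x=u-S(B\cap R)$. On $G$ we have $x=cs+O(\lambda^a)$, so the solution of $sM'(\theta')=x$ satisfies $\theta'-\theta=O(\lambda^{a-1})$. Tilt the law of $S(B\setminus R)$ by $\theta'$. By the Berry--Esseen theorem, the tilted law gives mass at least $s^{-1/2}$ to $[x,x+C_2]$, for a large constant $C_2$. On $G$, the conditional probability that $B$ is high is therefore at least
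$$\begin{aligned}
&s^{-1/2}\exp\{-\theta'(x+C_2)+s[M(\theta')-1]\}\\
&\qquad=\exp\{-\theta x+sm+O(\lambda^{2a-1}+\log\lambda)\}=e^{-J+o(\lambda^a)}L(B\cap R).
\end{aligned}$$
Take expectations, use (3.4) and (3.5), and let $\eta\to0$. $\Box$

\medskip
{\sc Theorem 1}. {\it Let $0<b<|D|$ be fixed, assume {\rm(2.2)}, and let
$$\Omega_b(D)=\max\{\Omega(K):K\subset D,\ |K|=b\}.$$
Then
$$\log p_\lambda=-J+[\kappa\Omega_b(D)+o(1)]\lambda^{(d-1)/(d+1)}. \leqno(3.6)$$
Let $\delta>0$, and condition on the existence of a high body of volume $b$ in $D$. With probability tending to one, every such body is within distance $\delta$ of a body that attains $\Omega_b(D)$.}

\medskip
{\sc Proof}. The bodies of volume $b$ in $D$ form a compact family. So the maximum is attained, and Lemma 2(i) gives the upper bound in (3.6). The bodies at distance at least $\delta$ from all maximizers form a compact family with a strictly smaller maximum. The last assertion therefore follows from Lemma 2(i) and (3.6).

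For the lower bound we smooth a maximizer $K_0$. Let $s_K$ denote the support function of $K$. By Hug (1996), $\Omega(K)$ is the integral over unit vectors $y$ of $[\det\nabla^2s_K(y)|_{y^\perp}]^{d/(d+1)}$. Average $s_{K_0}$ over rotations, with smooth weights that concentrate at the identity. The Hessian of the average is at least the average of the rotated Alexandrov Hessians, and the latter converges in $L^1$ to $\nabla^2s_{K_0}$.

Multiply the average by $1-\eps$ and add $\eps s_{K_1}$, where $K_1$ is a smooth body with positive curvature, lying in the interior of $D$, with $|K_1|>b$. For sufficiently concentrated weights we obtain a smooth body with positive curvature in the interior of $D$, within $O(\eps)$ of $K_0$. Its volume exceeds $b$ by the Brunn--Minkowski inequality. Its affine surface area is at least $\Omega_b(D)-O(\eps)$ by Fatou's lemma. Contract it to volume $b$, apply Lemma 2(ii), and let $\eps\to0$. $\Box$

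\medskip
{\sc Remarks}. For the translates of one set, Chan (2009) showed that $e^{-J}$ is corrected by a factor of order $\lambda^{d-1/2}$. By (3.6) the correction for convex sets is a stretched exponential. If $D$ contains an ellipsoid of volume $b$, then $\Omega_b(D)=\Omega_*b^a$ by (2.3), and the maximizers are exactly these ellipsoids.

\medskip
{\sc Example 1}. Let $d=2$ and $X_i=1$, so that $w_i=c>1$. With $G(s)=\sum_{k\ge0}(2s)^k/[(k!)^2(k+1)!]$, we have
$$\sup_{t>0}\frac{\log G(ct)-t}{2t^{1/3}}\le\kappa\le3(c/4)^{1/3}. \leqno(3.7)$$
Since $\log G(s)\sim3(2s)^{1/3}$, the choice $t=c^{-1/2}$ shows that $\kappa\sim3(c/4)^{1/3}$ as $c\to\infty$.

To prove (3.7), take an arc of the parabola $z=x^2/2$ over an interval of length $r$. Its chord and end tangents bound a triangle of area $r^3/8$. Let $t=\lambda r^3/8$, and let $\cA$ be the family of convex subsets of the triangle that contain the chord. The supremum of $L$ over $\cA$ is attained at the convex hull of the chord and a convex chain of Poisson points. The probability that $k$ uniform points in the triangle form such a chain is $2^k/[k!(k+1)!]$; see B\'ar\'any, Rote, Steiger and Zhang (2000).

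Summing over all chains by Mecke's formula gives $e^{\psi_\lambda(\cA)}\le G(ct)\le\exp\{3(2ct)^{1/3}\}$. With $r=1$ this is the upper bound in (3.7). Using only the hull of the chord and all the points in the triangle gives $e^{\psi_\lambda(\cA)}\ge e^{-t}G(ct)$. Now divide the parabola over $[0,1]$ into $k$ equal arcs, with $\lambda=8tk^3$, and vary each arc within its triangle. By (P2) and (3.1), $k[\log G(ct)-t]\le[\kappa+o(1)]\lambda^{1/3}$ as $k\to\infty$. This is the lower bound.

\bigskip
{\bf 4. Clumping on the space of ellipsoids}. We now allow $b$ to vary with $\lambda$. Rescaling space gives an equivalent problem with rate $v$, scanning volume 1 and domain $D_b=b^{-1/d}D$. This problem is invariant under all volume preserving affine maps, apart from the domain. The natural parameter of an exceedance is therefore an ellipsoid rather than a location.

Let $\cG$ be the set of ellipsoids of volume 1, and let $\xi_0\in\cG$ be the ball centered at the origin. Write $\xi[\tau]$ for the concentric dilate of $\xi$ by the factor $\tau$. The volume preserving affine maps act transitively on $\cG$ with compact stabilizers. Hence $\cG$ has an invariant Riemannian metric, with balls $\cN(\xi,r)$, and an invariant measure $\Lambda$. We normalize $\Lambda$ as follows. For $(T,x)\in\R^{d\times d}\times\R^d$ let $s=|\det T|$. Then Lebesgue measure has image $s^d\,ds\times\Lambda$ under $(T,x)\mapsto(s,s^{-1/d}(T\xi_0+x))$. Put
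$$\Lambda_b(D)=\Lambda\{\xi:\xi\subset D_b\},\qquad f_D(b)=b^d\Lambda_b(D),$$
and let $b_*$ be the largest volume of an ellipsoid in $D$.

\medskip
{\sc Lemma 3}. {\it The function $f_D$ is continuous and nonincreasing, is positive on $(0,b_*)$, and has a finite limit $f_D(0)$ at zero. Moreover
$$\Lambda\{\xi:\xi[\tau]\subset D_b\}=\tau^{d-d^2}b^{-d}f_D(\tau^db). \leqno(4.1)$$}

{\sc Proof}. By translation invariance, $\Lambda$ is the product of Lebesgue measure for the center and a measure on centered ellipsoids. This gives (4.1). It also shows that $b\Lambda_b(D)$ is the integral of $|\{x:x+b^{1/d}\xi\subset D\}|$ over centered $\xi$. The integrand is continuous in $b$, so $f_D$ is continuous. Positivity for $b<b_*$ is clear.

By our normalization, $f_D$ is the density of $|\det T|$ under Lebesgue measure on $\{(T,x):T\xi_0+x\subset D\}$. Fix $x$ and the first $n$ columns $T_1,\dots,T_n$ of $T$. The possible last columns form a bounded symmetric convex set, on which $\det T$ is linear. By Brunn's theorem, the conditional density of $|\det T|$ is nonincreasing. It is at most $C/\|T_1\wedge\dots\wedge T_n\|$, which is locally integrable. So $f_D$ is nonincreasing and bounded. $\Box$

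\medskip
For a body $B$, let $\xi(B)\in\cG$ be the ellipsoid that has the centroid of $B$ and a covariance matrix proportional to that of $B$. Work at rate $v$ and define
$$\Pi(v,J)=\frac{\P\{\mbox{some high body $B$ with $|B|=1$ has $\xi(B)\in\cN(\xi_0,1)$}\}}{\Lambda(\cN(\xi_0,1))}.$$
Define $\Pi^*(J)$ in the same way, with $v=J/I$ and with $\frac12\le|B|\le2$ in place of $|B|=1$. Neither quantity involves $D$. Call a body {\it $\delta$-round} if it lies between $\xi[1-\delta]$ and $\xi[1+\delta]$ for some ellipsoid $\xi$ of volume $b$.

\medskip
{\sc Theorem 2}. {\it Fix $b_0<b_*$, let $b\le b_0$, and assume {\rm(2.2)}. Then
$$p_\lambda\sim1-\exp\{-\Lambda_b(D)\Pi(v,J)\}. \leqno(4.2)$$
If $b=J/(I\lambda)$, then also
$$p^*_\lambda\sim1-\exp\{-\Lambda_b(D)\Pi^*(J)\}. \leqno(4.3)$$
Let $\Pi$ stand for $\Pi(v,J)$ in the first case and $\Pi^*(J)$ in the second. Then
$$\log\Pi=-J+[\kappa\Omega_*+o(1)]v^a. \leqno(4.4)$$
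For each $\delta>0$, the probability that some high body counted in $p_\lambda$, respectively $p^*_\lambda$, fails to be $\delta$-round is $o(\Lambda_b(D)\Pi)$.}

\medskip
{\sc Remarks}. The factor $\Lambda_b(D)$ takes the place of the volume of the domain in the formula for a fixed shape. For small $b$ it is of order $b^{-d}$ rather than $b^{-1}$, because thin ellipsoids that stretch across $D$ are the most numerous. Since $\Pi$ does not depend on $D$, the tail probability for one small domain determines it asymptotically for all domains.

\bigskip
{\bf 5. Limit laws}. To pass from Theorem 2 to limit laws we need the effect of a bounded change of threshold, which (4.4) is too coarse to show. Say that $F$ has span $\ell$ if $\ell$ is the largest positive number such that $F$ is concentrated on $\ell\mathbf Z$. Write $\Pi[u]=\Pi(v,\theta u-mv)$.

\medskip
{\sc Lemma 4}. {\it Let $x$ be fixed.

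{\rm(i)} Exclude the void case and let $u=cv+O(v^a)$. If $F$ has span $\ell$, let $u,x\in\ell\mathbf Z$. Then $\Pi[u+x]/\Pi[u]\to e^{-\theta x}$ as $v\to\infty$.

{\rm(ii)} If $m\ne0$, then $\Pi^*(J+x)/\Pi^*(J)\to e^{-x}$ as $J\to\infty$.}

\medskip
{\sc Proof}. Let $D_0$ be a ball of volume $3/2$. By Theorem 2 it suffices to compare tail probabilities for this domain.

(i) Take $b=1$ and $\lambda=v$. A convex set that misses a point lies in a halfspace bounded by a hyperplane through that point. So all bodies of volume 1 in $D_0$ contain a common ball. Choose a ball $K$ inside it such that $k=v|K|$ is an integer and $k/v$ has a positive limit. Let $T=\max S(B\setminus K)$ over these bodies. Then $T$ is independent of $S(K)$, and $p_\lambda=\P\{S(K)+T\ge u\}$. By (2.4), for each fixed $s\ge0$,
$$\E e^{(\theta+s)T}\le\exp\{(v-k)[M(\theta+s)-1]+Cv^a\}.$$

Fix $\eps>0$, and suppose that $S(K)+T\ge u$ and $|u-T-ck|>\eps v$. Then at least one of
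$$S(K)-ck-\eps v\qquad\mbox{and}\qquad T-u+ck-\eps v$$
is positive. Add $s$ times that quantity to $\theta[S(K)+T-u]$ and apply Markov's inequality. This bounds the probability by $2\exp\{-J-s\eps v+O(s^2v)+O(v^a)\}$. For small $s$ the bound is negligible, by (4.4). The same holds at level $u+x$.

On the remaining range of $T$ we use Petrov's (1965) theorem. Uniformly for $z/k$ near $c$, with $z\in\ell\mathbf Z$ if $F$ has span $\ell$, it gives
$$\P\{S(K)\ge z\}\sim A(\theta')k^{-1/2}\exp\{k[M(\theta')-1]-\theta'z\},\qquad M'(\theta')=z/k,$$
where $A$ is positive and continuous. Replacing $z=u-T$ by $z+x$ multiplies this probability by $e^{-\theta x}[1+O(\eps)+o(1)]$. Let $\eps\to0$.

(ii) Put $\lambda=J/I$. Let $g(\lambda',J')$ be the value of $p^*$ for $D_0$ at rate $\lambda'$ and threshold $J'$. By Theorem 2 and Lemma 3, for fixed $x$ and $y$,
$$g(\lambda+y,J+x)\sim\Lambda_1(D_0)\Pi^*(J+x). \leqno(5.1)$$
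Let $L$, $\P$ and $\E$ refer to rate $\lambda$, and let $N$ be the number of points in $D_0$. At rate $\lambda+y$ the log likelihood ratio of $B$ is $\log L(B)-my|B|$. The law of the points in $D_0$ at that rate has density
$$\varrho=(1+y/\lambda)^Ne^{-y|D_0|}$$
with respect to $\P$.

Fix $\eps>0$ and a large constant $C_1$. Let $W$ be the event that some body $B\subset D_0$ has $\log L(B)\ge J-C_1$, and that
$$\big||B|-1\big|>\eps\qquad\mbox{or}\qquad\big|N/\lambda-|D_0|-m\big|>(|m|+1)\eps.$$
By Lemma A.1, the first alternative has probability at most $e^{-J-\gamma\lambda}$. For the second, we may then assume that $||B|-1|\le\eps$, and we note that
$$\E[e^{sN}L(B)]=\exp\{\lambda(e^s-1)(|D_0|+m|B|)\}.$$
Apply (2.4) and Markov's inequality with a small $s$ of either sign. Altogether $\P(W)\le e^{-J-\gamma\lambda}$. Every moment of $\varrho$ is bounded in $\lambda$. So H\"older's inequality with a large exponent gives $\E[\varrho{\bf1}_W]\le e^{-J-\gamma\lambda/2}$.

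Off $W$, whenever $\log L(B)\ge J-C_1$, both $\log\varrho$ and $my|B|$ equal $my+O(\eps)$ for large $\lambda$. Hence, up to factors $1+o(1)$,
$$e^{my-C\eps}g(\lambda,J+my+C\eps)\le g(\lambda+y,J)\le e^{my+C\eps}g(\lambda,J+my-C\eps),$$
with $C$ uniform for bounded $y$. Choose $my=x-C\eps$ in the first inequality and $my=x+C\eps$ in the second. Then use (5.1) and let $\eps\to0$. $\Box$

\medskip
{\sc Theorem 3}. {\it Exclude the void case. Let $v=(d/I)\log\lambda$, and let $S_\lambda$ be the maximum of $S(B)$ over all bodies $B\subset D$ of volume $b=v/\lambda$. There are constants
$$u_\lambda=cv+[\kappa\Omega_*/\theta+o(1)]v^{(d-1)/(d+1)},$$
not depending on $D$, such that
$$\sup_u\Big|\P\{S_\lambda<u\}-\exp\{-f_D(0)e^{-\theta(u-u_\lambda)}\}\Big|\to0.$$
Here $u$ ranges over $\ell\mathbf Z$ if $F$ has span $\ell$, and over $\R$ otherwise.}

\medskip
{\sc Proof}. Put $\ell=1$ if $F$ has no span. By (4.4), for $u=cv+O(v^a)$,
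$$\log(b^{-d}\Pi[u])=-\theta(u-cv)+[\kappa\Omega_*+o(1)]v^a.$$
The left side therefore changes sign between consecutive points $k_\lambda$ and $k_\lambda+\ell$ of $\ell\mathbf Z$, where $k_\lambda=cv+[\kappa\Omega_*/\theta+o(1)]v^a$. By Lemma 4(i) it is bounded at $k_\lambda$. Set
$$u_\lambda=k_\lambda+\theta^{-1}\log(b^{-d}\Pi[k_\lambda]).$$
Theorem 2 and Lemmas 3 and 4(i) give the required approximation at $u=k_\lambda+x$ for each fixed $x$. Monotonicity in $u$ makes it uniform. $\Box$

\medskip
The next result places no restriction on the location, size or shape of the convex scanning set. The condition $m\ne0$ holds for all nonnegative marks and in the void case.

\medskip
{\sc Theorem 4}. {\it Let $m\neq0$, and let $Z_\lambda$ be the supremum of $\log L(B)$ over all bodies $B\subset D$. There are constants
$$z_\lambda=d\log\lambda+[\kappa\Omega_*+o(1)]\big((d/I)\log\lambda\big)^{(d-1)/(d+1)},$$
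not depending on $D$, such that for all real $x$,
$$\P\{Z_\lambda-z_\lambda\le x\}\to\exp\{-f_D(0)e^{-x}\}.$$
For fixed $x$ and $\delta>0$, with probability tending to one, every body $B\subset D$ with $\log L(B)\ge z_\lambda+x$ is $\delta$-round for the volume $b=(d\log\lambda)/(I\lambda)$.}

\medskip
{\sc Proof}. Let $q(J)=(I\lambda/J)^d\Pi^*(J)$. By (4.4), as $J\to\infty$,
$$\log q(J)=d\log\lambda-J+[\kappa\Omega_*+o(1)](J/I)^a.$$
So $\log q$ changes sign between two consecutive integers $k_\lambda$ and $k_\lambda+1$ that have the expansion claimed for $z_\lambda$. By Lemma 4(ii), $\log q(k_\lambda)$ is bounded. Put $z_\lambda=k_\lambda+\log q(k_\lambda)$. At threshold $J=k_\lambda+x$, Theorem 2 and Lemmas 3 and 4(ii) give
$$1-p^*_\lambda=\exp\{-f_D(0)e^{-(J-z_\lambda)}\}+o(1).$$
We have $\P\{Z_\lambda>J\}\le p^*_\lambda\le\P\{Z_\lambda\ge J\}$, and the limit law is continuous. The first assertion follows by monotonicity in $J$. The second is the last statement of Theorem 2. $\Box$

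\medskip
{\sc Corollary 1}. {\it Let $|D|=1$. Let $V_N$ be the supremum of the volumes of the bodies in $D$ that contain none of $N$ independent uniform points. With $\kappa$ and $z_N$ taken from the void case,
$$z_N=d\log N+[\kappa\Omega_*+o(1)](d\log N)^{(d-1)/(d+1)}$$
and
$$\P\{NV_N-z_N\le x\}\to\exp\{-f_D(0)e^{-x}\}.$$}

{\sc Proof}. In the void case, $Z_\lambda$ is $\lambda$ times the largest empty volume. Couple the sample with Poisson processes of rates $\lambda_\pm=N\pm N^{2/3}$. With probability tending to one, the sample contains one of these processes and is contained in the other. By scaling, $Z_{\lambda_\pm}$ has the law of $Z_N$ for the domain $(\lambda_\pm/N)^{1/d}D$. Taking the origin in $D$, this domain lies between $(1-\eps)D$ and $(1+\eps)D$ for large $N$. Apply Theorem 4 to these two domains, note that $f_{\tau D}(0)=\tau^{d^2}f_D(0)$, and let $\eps\to0$. The factor $N/\lambda_\pm$ has no effect, because $z_N=O(\log N)$. $\Box$

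\bigskip
\centerline{\sc Appendix: Proof of Theorem 2}

\bigskip
We work at rate $v$ in the domain $D_b$ and treat (4.2) and (4.3) together. Call a body {\it admissible} if its volume is 1 in the first case, or lies in $[\frac12,2]$ in the second. For $\cU\subset\cG$, let $E(\cU)$ be the event that some high admissible body has $\xi(B)\in\cU$. Write $\cN_r=\cN(\xi_0,r)$.

The map $B\mapsto\xi(B)$ is continuous and commutes with volume preserving affine maps. A body with volume in $[\frac12,2]$ lies between two fixed dilates of $\xi(B)$. We take the metric on $\cG$ to be scaled so that, for some constants $\tau_1<\frac12$ and $\tau_2$,
$$\xi[\tau_1]\subset B\subset\xi[\tau_2]\quad\mbox{whenever $\tfrac12\le|B|\le2$ and $\xi(B)\in\cN(\xi,1)$}. \leqno({\rm A}.1)$$
In particular, the admissible bodies with $\xi(B)$ in a closed unit ball form a compact family.

We shall count ellipsoids as follows. For a $\rho$-separated subset $\{\xi_i\}$ of $\cG$ and any body $D'$,
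$$\#\{i:\xi_i[\tau_1]\subset D'\}\le C_\rho|D'|^d. \leqno({\rm A}.2)$$
Indeed, small disjoint balls around these $\xi_i$ consist of ellipsoids $\xi$ with $\xi[\tau_1/2]\subset D'$. The body $D'$ lies in an ellipsoid of volume $C|D'|$. So by Lemma 3 these $\xi$ have total measure at most $C|D'|^d$. Lemma 3 also gives $|D_b|^d\le C\Lambda_b(D)$ for $b\le b_0$.

\medskip
{\sc Lemma A.1}. {\it Let $J=vI+O(v^a)$ and $0<\delta<\frac12$. There is $\gamma>0$ such that, for large $v$ and every body $D'$ with $|D'|\ge1$,
$$\P\{\mbox{some high body $B\subset D'$ has }\big||B|-1\big|>\delta\}\le|D'|^de^{-J-\gamma v}.$$}

{\sc Proof}. For $s\ge1$, every body in $D'$ of volume at most $s$ lies in one of $C|D'|^d$ fixed ellipsoids of volume $Cs$. This is clear if $s\ge|D'|$. Otherwise enlarge the body within $D'$ to volume $s$, rescale by $s^{-1/d}$, and apply (A.1) and (A.2) to a maximal 1-separated set.

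For $r>0$ we have $\E L(B)^r=e^{v|B|\beta(r)}$, where $\beta(r)=\E w_1^r-1-rm$. Note that $\beta(1)=0$ and $\beta'(1)=I$. By (2.4), within one of the ellipsoids, the probability of a high body with volume in a given range is at most
$$\exp\{-rJ+v\sup|B|\beta(r)+C(vs)^a\},$$
where the supremum is over that range. For $|B|\le1-\delta$, take $s=1$ and $r=1+\eps$. For $\max(1+\delta,s/2)\le|B|\le s$, with $s=2,4,8,\dots$, take $r=1-\eps$. If $\eps$ is small and $v$ is large, each bound is at most $e^{-J-\gamma vs}$. Sum over the ellipsoids and over $s$. $\Box$

\medskip
{\sc Lemma A.2}. {\it For $\delta>0$ there is $\gamma>0$ such that the following holds for large $v$, uniformly in $\xi,\xi'\in\cG$. With probability at least $1-e^{-J-\gamma v}$, there are no high admissible bodies $B$, $B'$ with
$$\xi(B)\in\cN(\xi,1),\qquad\xi(B')\in\cN(\xi',1),\qquad{\rm dist}(\xi(B),\xi(B'))\ge\delta.$$}

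{\sc Proof}. For bodies, convergence in the volume of the symmetric difference implies Hausdorff convergence. By invariance and compactness, any pair as in the statement has $|B\triangle B'|\ge\delta'$ for some $\delta'>0$ that depends only on $\delta$.

Split each of the two families by (P4), inside $\xi[\tau_2]$ and $\xi'[\tau_2]$ respectively. In a pair of subfamilies, $B$ and $B'$ are fixed outside a set $R$ with $v|R|\le Cv^a$. Let $\zeta=\E(\sqrt{w_1}-1)^2>0$. Then
$$\E\sqrt{L(B\setminus R)L(B'\setminus R)}=\exp\{-v\zeta|(B\triangle B')\setminus R|/2\},$$
and the factors coming from $R$ contribute at most $e^{Cv^a}$. Two high bodies satisfy $\sqrt{L(B)L(B')}\ge e^J$. Markov's inequality, summed over the pairs of subfamilies, gives the bound $\exp\{-J-v\zeta\delta'/2+Cv^a\}$. $\Box$

\medskip
{\sc Lemma A.3}. {\it Relation {\rm(4.4)} holds, and so do the following.

{\rm(i)} For $\delta>0$, the probability that some high admissible body with $\xi(B)\in\cN_1$ violates
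$$\xi(B)[1-\delta]\subset B\subset\xi(B)[1+\delta] \leqno({\rm A}.3)$$
is $o(\Pi)$.

{\rm(ii)} Fix $k$ and $\rho$. Uniformly over the sets $\cU$ that lie in a ball of radius 1 and are Boolean combinations of at most $k$ balls of radius $\rho$,
$$\P(E(\cU))=[\Lambda(\cU)+o(1)]\Pi.$$}

{\sc Proof}. For $0<r\le1$ let $\Pi_r=\P(E(\cN_r))/\Lambda(\cN_r)$, so that $\Pi_1=\Pi$. Each $\Pi_r$ satisfies (4.4). The lower bound is Lemma 2(ii) with $K=\xi_0$. For the upper bound, discard by Lemma A.1 the bodies whose volume is not close to 1, and apply Lemma 2(i) and (2.3).

The bodies in (i) form a family whose closure is compact and contains no ellipsoid of volume 1. By (2.3) and upper semicontinuity, those members with volume close enough to 1 have $\Omega\le\Omega_*-\gamma$. So (i) follows from Lemma 2(i), Lemma A.1 and (4.4).

For (ii), let $\cU^r$ be the $r$-neighborhood of $\cU$, and let $\cU^{-r}=\{\xi:\cN(\xi,r)\subset\cU\}$. On $E(\cU)$, the event $E(\cN(\xi,r))$ occurs for all $\xi$ in some ball of radius $r$ contained in $\cU^r$. Integrating over $\xi\in\cU^r$ and taking expectations gives
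$$\P(E(\cU))\le\Lambda(\cU^r)\Pi_r.$$

In the other direction, consider the $\Lambda$-measure of those $\xi\in\cU^{-r}$ for which $E(\cN(\xi,r))$ occurs. Its expectation is $\Lambda(\cU^{-r})\Lambda(\cN_r)\Pi_r$, and it vanishes off $E(\cU)$. It never exceeds $\Lambda(\cN_1)$. By Lemma A.2 it is at most $\Lambda(\cN_{r+\delta})$, except on an event of probability $o(\Pi_r)$. Since $\delta$ is arbitrary,
$$\P(E(\cU))\ge[\Lambda(\cU^{-r})-o(1)]\Pi_r.$$
Taking $\cU=\cN_1$ in the two bounds shows that all limit points of $\Pi_r/\Pi$ are close to 1 when $r$ is small. For the sets in (ii), $\Lambda(\cU^r\setminus\cU^{-r})\to0$ uniformly as $r\to0$. This proves (ii). $\Box$

\medskip
{\sc Proof of Theorem 2}. Let $\Theta=\Lambda_b(D)\Pi$, and fix a small $\delta>0$. Take a maximal $\rho$-separated sequence $\xi_1,\xi_2,\dots$ in $\cG$, where $\rho<1/5$ is small compared with $\delta$. The sets
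$$V_i=\cN(\xi_i,\rho)\setminus\bigcup_{j<i}\cN(\xi_j,\rho)$$
partition $\cG$, and each is a Boolean combination of a bounded number of balls. Put $E_i=E(V_i)$.

Let $\cI=\{i:\xi_i[\tau_1]\subset D_b\}$. By (A.2), $\#\cI=O(\Lambda_b(D))$. By (A.1), every admissible $B\subset D_b$ has $\xi(B)\in V_i$ for some $i\in\cI$. So by Lemmas A.1 and A.3(i), the following hold outside an event of probability $o(\Theta)$:

\smallskip
(a) every high body counted in $p_\lambda$ or $p_\lambda^*$ is admissible;

(b) every high admissible body with $\xi(B)\in\bigcup_{i\in\cI}V_i$ satisfies (A.3).

\smallskip\noindent
This proves the last assertion of the theorem.

Let $\cI_-$ consist of those $i$ for which $\xi[1+\delta]\subset D_b$ for all $\xi\in V_i$. Let $\cI_+$ consist of those $i$ for which $\xi[1-\delta]\subset D_b$ for some $\xi\in V_i$. Then $\cI_-\subset\cI_+\subset\cI$. Writing $p$ for $p_\lambda$ or $p^*_\lambda$, (a) and (b) give
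$$\P\Big(\bigcup_{i\in\cI_-}E_i\Big)-o(\Theta)\le p\le\P\Big(\bigcup_{i\in\cI_+}E_i\Big)+o(\Theta). \leqno({\rm A}.4)$$
As $\rho$ is small, both sets $\bigcup_{i\in\cI_\pm}V_i$ contain $\{\xi:\xi[1+2\delta]\subset D_b\}$ and are contained in $\{\xi:\xi[1-2\delta]\subset D_b\}$. By (4.1) and Lemma A.3(ii), there is $\eps(\delta)$, tending to zero with $\delta$, such that
$$\Big|\sum_{i\in\cI_\pm}\P(E_i)-\Theta\Big|\le[\eps(\delta)+o(1)]\Theta. \leqno({\rm A}.5)$$

Two thin ellipsoids that stretch across $D_b$ may well intersect, so many pairs of the $E_i$ are dependent. We use monotonicity instead of independence. Each $E_i$ is increasing in the points with $w>1$ and decreasing in the points with $w<1$. By the Harris--FKG inequality (Last and Penrose (2018), Theorem 20.4), any two functions that are monotone in this sense are nonnegatively correlated. For a finite set of indices, $\sum_{i<k}{\bf1}_{E_i}-{\bf1}_{\cup_{i<k}E_i}$ is such a function. Hence
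$$0\le{\rm Cov}({\bf1}_{\cup_{i<k}E_i},{\bf1}_{E_k})\le\sum_{i<k}{\rm Cov}({\bf1}_{E_i},{\bf1}_{E_k}).$$
Induction on $k$, as in Newman (1980), gives
$$\Big|\P\Big(\bigcap_iE_i^c\Big)-\prod_i\P(E_i^c)\Big|\le\sum_{i<j}{\rm Cov}({\bf1}_{E_i},{\bf1}_{E_j}). \leqno({\rm A}.6)$$
We show that the sum over $i,j\in\cI$ is $o(\Theta)+o(\Theta^2)$. By (A.1), $E_i$ depends only on the points in $R_i=\xi_i[\tau_2]$. There are three kinds of pairs.

First, suppose that ${\rm dist}(\xi_i,\xi_j)\le4\rho$. There are boundedly many such $j$ for each $i$. Applying Lemma A.3(ii) to $V_i$, $V_j$ and $V_i\cup V_j$ gives $\P(E_i\cap E_j)=o(\Pi)$. These pairs contribute $o(\Theta)$.

Second, suppose that ${\rm dist}(\xi_i,\xi_j)>4\rho$ and $|R_i\cap R_j|\ge s:=e^{-\eps v}$. By Lemma A.2, $\P(E_i\cap E_j)\le e^{-J-\gamma v}$, with $\gamma$ independent of $\eps$. To count these $j$, map $\xi_i$ to $\xi_0$. The shortest axis of $\xi_j$ is then at least $s/C$, so all its axes are at most $Cs^{-n}$. Thus $\xi_j$ lies in the ball of radius $Cs^{-n}$ about the origin. By (A.2) there are at most $Cs^{-nd^2}$ such $j$. Choose $\eps<\gamma/(2nd^2)$. By (4.4), these pairs also contribute $o(\Theta)$.

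Third, suppose that $R=R_i\cap R_j$ has volume less than $e^{-\eps v}$. Given the points in $R$, the events $E_i$ and $E_j$ are independent. The case in which $R$ contains no point contributes at most
$$e^{v|R|}\P(E_i)\P(E_j)=\P(E_i)\P(E_j)+o(\Pi^2)$$
to $\P(E_i\cap E_j)$. In every case, Markov's inequality, (P1) and (2.4) bound the conditional probability of either event by
$$e^{-J+Cv^a}\prod_{t_k\in R}\max(w_k,1).$$
Since $\E w_1^2<\infty$, the case in which $R$ contains a point contributes at most $Cv|R|e^{-2J+2Cv^a}=o(\Pi^2)$. These pairs contribute $o(\Theta^2)$ in total.

If $\Theta$ is bounded, then (A.4)--(A.6) and $\max_i\P(E_i)\to0$ give $p\sim1-e^{-\Theta}$ on letting $\delta\to0$. If $\Theta\to\infty$, fix $T>0$. By Lemma 3, for large $v$ there is $b'\in[b,b_0]$ with $\Lambda_{b'}(D)\Pi=T$. A translate of $D_{b'}$ lies in $D_b$, so $\liminf p\ge1-e^{-T}$. Hence $p\to1$. The general case follows by passing to subsequences. $\Box$

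\bigskip
\centerline{\sc References}
\medskip

\rf {\sc Aldous, D.} (1989). {\it Probability Approximations via the Poisson Clumping Heuristic}. Springer, New York.

\rf {\sc Alm, S.E.} (1997). On the distribution of scan statistics of a two-dimensional Poisson process. {\it Adv. Appl. Probab.} {\bf 29} 1--18.

\rf {\sc Ambrus, G.} and {\sc B\'ar\'any, I.} (2009). Longest convex chains. {\it Random Structures Algorithms} {\bf 35} 137--162.

\rf {\sc Arias-Castro, E., Donoho, D.L.} and {\sc Huo, X.} (2005). Near-optimal detection of geometric objects by fast multiscale methods. {\it IEEE Trans. Inform. Theory} {\bf 51} 2402--2425.

\rf {\sc Arizmendi, O.} and {\sc Salazar, G.} (2016). Large area convex holes in random point sets. {\it SIAM J. Discrete Math.} {\bf 30} 1866--1875.

\rf {\sc B\'ar\'any, I.} (1999). Sylvester's question: the probability that $n$ points are in convex position. {\it Ann. Probab.} {\bf 27} 2020--2034.

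\rf {\sc B\'ar\'any, I., Rote, G., Steiger, W.} and {\sc Zhang, C.-H.} (2000). A central limit theorem for convex chains in the square. {\it Discrete Comput. Geom.} {\bf 23} 35--50.

\rf {\sc Bates, E.} and {\sc Sen, A.} (2026). Longest convex chains with i.i.d. points. arXiv:2608.09105.

\rf {\sc Bronshtein, E.M.} (1976). $\eps$-entropy of convex sets and functions. {\it Siberian Math. J.} {\bf 17} 393--398.

\rf {\sc Chan, H.P.} (2009). Maxima of moving sums in a Poisson random field. {\it Adv. Appl. Probab.} {\bf 41} 647--663.

\rf {\sc Gruber, P.M.} (1993). Asymptotic estimates for best and stepwise approximation of convex bodies II. {\it Forum Math.} {\bf 5} 521--538.

\rf {\sc Hug, D.} (1996). Contributions to affine surface area. {\it Manuscripta Math.} {\bf 91} 283--301.

\rf {\sc Janson, S.} (1987). Maximal spacings in several dimensions. {\it Ann. Probab.} {\bf 15} 274--280.

\rf {\sc Jiang, T.} (2002). Maxima of partial sums indexed by geometrical structures. {\it Ann. Probab.} {\bf 30} 1854--1892.

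\rf {\sc Kur, G., Dagan, Y.} and {\sc Rakhlin, A.} (2019). Optimality of maximum likelihood for log-concave density estimation and bounded convex regression. arXiv:1903.05315.

\rf {\sc Last, G.} and {\sc Penrose, M.} (2018). {\it Lectures on the Poisson Process}. Cambridge Univ. Press.

\rf {\sc Loader, C.} (1991). Large-deviation approximations to the distribution of scan statistics. {\it Adv. Appl. Probab.} {\bf 23} 751--771.

\rf {\sc Lutwak, E.} (1991). Extended affine surface area. {\it Adv. Math.} {\bf 85} 39--68.

\rf {\sc Naus, J.I.} (1965). Clustering of random points in two dimensions. {\it Biometrika} {\bf 52} 263--267.

\rf {\sc Newman, C.M.} (1980). Normal fluctuations and the FKG inequalities. {\it Comm. Math. Phys.} {\bf 74} 119--128.

\rf {\sc Petrov, V.V.} (1965). On the probabilities of large deviations for sums of independent random variables. {\it Theory Probab. Appl.} {\bf 10} 287--298.

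\rf {\sc Pickands, J.} (1969). Upcrossing probabilities for stationary Gaussian processes. {\it Trans. Amer. Math. Soc.} {\bf 145} 51--73.

\rf {\sc Samorodnitsky, G.} (1991). Probability tails of Gaussian extrema. {\it Stochastic Process. Appl.} {\bf 38} 55--84.

\rf {\sc Schneider, R.} (2014). {\it Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed. Cambridge Univ. Press.

\rf {\sc Sharpnack, J.} and {\sc Arias-Castro, E.} (2016). Exact asymptotics for the scan statistic and fast alternatives. {\it Electron. J. Stat.} {\bf 10} 2641--2684.

\rf {\sc Stute, W.} (1977). Convergence rates for the isotrope discrepancy. {\it Ann. Probab.} {\bf 5} 707--723.

\rf {\sc Tango, T.} and {\sc Takahashi, K.} (2005). A flexibly shaped spatial scan statistic for detecting clusters. {\it Int. J. Health Geogr.} {\bf 4} 11.

\end{document}
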